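\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Density matrix in the complex domain]
{The one-particle density matrix in the complex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-particle density matrix $\g(x,y)$ of any molecular eigenfunction is represented as a superposition of Gaussians in the squared interparticle distances. This gives its continuation to an explicit complex domain, analytic estimates that hold up to the nuclei and the diagonal, and the domain of convergence of its Taylor series at every point.
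\end{abstract}

\maketitle

\section{Introduction}

We study how far, and with what bounds, the one-particle density matrix of a molecule continues into complex space. The molecule has $N\ge2$ electrons and $N_0\ge1$ nuclei with charges $Z_l>0$, fixed at distinct points $R_l\in\R^3$. Its Hamiltonian is
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad
V(\bx)=-\sum_{j=1}^N\sum_{l=1}^{N_0}\frac{Z_l}{|x_j-R_l|}+\sum_{j<k}\frac1{|x_j-x_k|}.
\end{equation}
Let $\psi\in \mathsf H^2(\R^{3N};\C^K)$ be a non-zero solution of $H\psi=E\psi$. We assume neither symmetry nor decay, and $E$ may be an embedded eigenvalue. The density matrix and the density are
\begin{equation}\label{eq:gamma}
\g(x,y)=\int_{\R^{3N-3}}\psi(x,\hat\bx)\cdot\overline{\psi(y,\hat\bx)}\,d\hat\bx,\qquad \rho(x)=\g(x,x).
\end{equation}
Since $\psi$ is vector-valued, this includes sums over spins and over the choice of the distinguished electron.

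The density is real analytic away from the nuclei, see \cite{FHOS04} and \cite{J10}. Hearnshaw and Sobolev \cite{HS1} proved that $\g$ is real analytic on
\[
\CD_0=\{(x,y)\in\R^6:\ x\ne y,\ \ x\ne R_l,\ y\ne R_l\ \text{for all } l\},
\]
and \cite{JN1} extends this to all reduced density matrices. These papers do not identify the radius of convergence. In another direction, \cite{HS2} bounds each derivative of $\g$, for atoms, by powers of the distances to the nucleus and to the diagonal. There is a logarithmic loss at order five, which was removed in \cite{H}. The dependence of these bounds on the order of the derivative is not controlled, so they do not imply analyticity. The powers in them correspond to Kato's cusp \cite{Kato} at a nucleus and to the cusp $|x-y|^5$ found in \cite{C}. Related results are the spectral asymptotics in \cite{So,FS} and the limited regularity of the $(N-1)$-particle density matrix in \cite{JN2,J24}.

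To state our results, introduce the affine maps $\lambda_\nu:\C^6\to\C^3$, $0\le\nu\le2N_0$,
\[
\lambda_0(x,y)=x-y,\qquad \lambda_l(x,y)=x-R_l,\qquad \lambda_{N_0+l}(x,y)=y-R_l,
\]
and the polynomials $q_\nu=\lambda_\nu^2$. Here $z^2=z_1^2+z_2^2+z_3^2$, without conjugation. The open set
\[
\Omega=\big\{W\in\C^6:\ 0\notin\conv\{1,q_0(W),\dots,q_{2N_0}(W)\}\big\}
\]
meets $\R^6$ in $\CD_0$. For $X=(x,y)\in\R^6$ put
\begin{gather*}
d=\min\{1,|\lambda_1(X)|,\dots,|\lambda_{2N_0}(X)|\},\qquad d_0=\min\{1,|x-y|\},\\
\omega_X=\omega(x)\omega(y),\qquad \omega(x)^2=\int e^{-|x-x'|}\rho(x')\,dx'.
\end{gather*}
The function $\omega$ is bounded and square integrable.

\begin{thm}\label{thm:A}
\textup{(i)} The restriction of $\g$ to $\CD_0$ extends to a holomorphic function on $\Omega$.

\textup{(ii)} There is a constant $A$, depending only on $H$ and $E$, such that for all $X\in\CD_0$ and all $\alpha\in\mathbb N_0^6$ with $|\alpha|\ge1$,
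\begin{equation}\label{eq:main}
|\p^\alpha\g(X)|\le A^{|\alpha|+1}\,\alpha!\,\omega_X\,\big(d^{\,1-|\alpha|}+d_0^{\,5-|\alpha|}\big).
\end{equation}
\end{thm}

Thus the analyticity proved in \cite{HS1} and the diagonal bounds of \cite{HS2,H} follow from one estimate. The second theorem finds the exact exponential rate. For $X\in\CD_0$ and $\Xi=(a,b)\in\R^6$ let
\[
\g_k(\Xi)=\frac1{k!}(\Xi\cdot\nabla)^k\g(X),\qquad r_\nu=\frac{|\dot\lambda_\nu\Xi|}{|\lambda_\nu(X)|},
\]
where $\dot\lambda_\nu$ is the linear part of $\lambda_\nu$, and let
\[
r=\max_\nu r_\nu=\max_l\Big\{\frac{|a|}{|x-R_l|},\ \frac{|b|}{|y-R_l|},\ \frac{|a-b|}{|x-y|}\Big\}.
\]
The orders of the cusps are denoted by $m_0=5$ and $m_\nu=1$ for $\nu\ge1$.

\begin{thm}\label{thm:B}
Let $X\in\CD_0$.

\textup{(i)} If $r<1$, then $\sum_k\g_k(\Xi)=\g(X+\Xi)$. For all $\Xi$, $\varepsilon\in(0,1)$ and $k\ge6$,
\begin{equation}\label{eq:eps}
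|\g_k(\Xi)|\le C_\varepsilon\,\omega_X\,(d^{-5}+d_0^{-1})\,|\Xi|^6\Big(\frac{\max\{r,|\Xi|\}}{1-\varepsilon}\Big)^{k-6},
\end{equation}
with a constant independent of $X$, $\Xi$ and $k$.

\textup{(ii)} If $r=r_\nu$ for exactly one $\nu$, and $\dot\lambda_\nu\Xi$ is not parallel to $\lambda_\nu(X)$, then
\[
|\g_k(\Xi)|\le C(X,\Xi)\,k^{-1-m_\nu/2}\,r^k,\qquad k\ge1 .
\]

\textup{(iii)} For almost every $\Xi\in\R^6$ we have $\limsup_{k\to\infty}|\g_k(\Xi)|^{1/k}=r$. In particular, the Taylor series diverges almost everywhere on the set $r>1$.
\end{thm}

So the Taylor series of $\g$ has the same real domain of convergence as the multipole expansion of the two-electron Coulomb potential, whatever the eigenfunction. The largest ball in which it converges has radius exactly $\operatorname{dist}(X,\R^6\setminus\CD_0)$, and hence $\CD_0$ cannot be enlarged. The powers $k^{-7/2}$ and $k^{-3/2}$ in (ii) are those of the Taylor coefficients of $|x-y|^5$ and $|x-R_l|$.

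Three points are left open. We show that $\g$ does not continue across the complex cones $q_\nu=0$ in the boundary of $\Omega$ (Proposition \ref{prop:sing}), but we do not decide whether it continues across the rest of that boundary. Part (ii) is an upper bound only. Finally, we do not pursue the extra power of $d$ that \cite{HS2} gains for mixed derivatives.

Our method does not use cluster derivatives. Two elementary formulas illustrate it:
\begin{gather*}
\int_{\R^3}e^{-c_1(x-z)^2-c_2(z-y)^2}dz=C\,e^{-\frac{c_1c_2}{c_1+c_2}(x-y)^2},\\
|z|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-cz^2})\,\frac{dc}{c^{3/2}} .
\end{gather*}
By the first, integrating out a particle turns a Gaussian in the mutual distances into another such Gaussian, and the coefficients combine like conductances. In particular they stay non-negative. The heat kernel and the Coulomb potential are both built from such Gaussians, so the Dyson series writes $\g$ as a superposition of the functions $\exp(-\sum c_\nu q_\nu)$, multiplied by harmless entire factors. The second formula suggests that a cusp of order $m$ corresponds to a weight $L^{-m/2}$ on the set $c>L$. We prove this bound for the total variation of the superposition, which makes it usable at complex points.

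The ingredients are classical. The link between Gaussian parameters, electrical networks and analyticity comes from the theory of Feynman integrals, see \cite{N}. The elimination of nodes is Kron reduction, see \cite{DB}. The propagation of holomorphic extendability along a complex hypersurface goes back to Hartogs, see also \cite{HT}.

Sect.~\ref{s:main} states the Gaussian representation and derives Theorem \ref{thm:A}(i) from it. The representation is proved in Sects.~\ref{s:dyson} and \ref{s:net}. Sect.~\ref{s:est} contains the remaining upper bounds, and Sect.~\ref{s:sharp} the lower bound. A Taylor formula for convolutions is placed in the Appendix.

\textit{Constants.} The letters $C,c$ stand for positive constants. In Sects.~\ref{s:main}--\ref{s:est} they may depend on $H$, $E$ and the parameters $\beta,\delta,\varepsilon$, and on nothing else unless this is stated.

\textit{Coordinates.} We write $\bx=(x_1,\hat\bx)$. The Hermitian norm in $\C^n$ is $|\cdot|$, and $\|\cdot\|$ is the norm in $\CK=\mathsf L^2(\R^{3N-3};\C^K)$.

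\textit{Phases.} The letter $\tau$ always denotes a complex number with $|\tau|=1$ and $\re\tau>0$.

\section{The main result}\label{s:main}

\subsection{Gaussian representation}
All our upper bounds come from the following statement.

\begin{thm}\label{thm:rep}
There are a $\sigma$-finite measure space $(\mathcal M,\fm)$ and a measurable family, indexed by $\mathcal M$, of polynomials
\[
Q(X)=\sum_\nu c_\nu q_\nu(X)+Q^*(X),\qquad c_\nu\ge0,
\]
with the following properties.

\textup{(a)} $Q^*$ is a sum of squares of real affine functions, and its quadratic part does not exceed $N|X|^2/2$.

\textup{(b)} For each $\tau$ there is a function $\varphi_\tau$ on $\mathcal M$ such that $|\varphi_\tau|\le e^{2|E|}$ and
\begin{equation}\label{eq:rep}
\g(X)=\int e^{-\bar\tau Q(X)}\varphi_\tau\,d\fm\qquad\text{for a.e. }X\in\R^6 .
\end{equation}

\textup{(c)} For $\beta\in(0,1]$, all $X\in\R^6$ and all $L>0$,
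\begin{equation}\label{eq:tail}
\int e^{-\beta Q(X)}d\fm\le C\omega_X,\qquad
\int_{c_\nu>L}e^{-\beta Q(X)}d\fm\le CL^{-m_\nu/2}\omega_X .
\end{equation}
\end{thm}

\subsection{Analytic continuation}
A compact convex set omits the origin if and only if it lies in an open half-plane bounded by a line through the origin. Hence
\[
\Omega=\bigcup_\tau\Omega_\tau,\qquad \Omega_\tau=\{W:\ \re\bar\tau q_\nu(W)>0\ \text{for all }\nu\}\supset\CD_0 .
\]
Let $\tau=e^{2i\theta}$ with $|\theta|<\pi/4$. Every $z\in\C^3$ can be written uniquely as $z'+ie^{i\theta}z''$ with real $z',z''$, and
\begin{equation}\label{eq:segment}
\re\bar\tau(z'+ise^{i\theta}z'')^2=|z'|^2\cos^2\theta-|sz''-z'\sin\theta|^2,\qquad s\in\R .
\end{equation}
This function of $s$ is concave. If it is positive at $s=1$, then $z'\neq0$, so it is positive on $[0,1]$. Consequently each point of $\Omega_\tau$ is joined to $\CD_0$ by a segment in $\Omega_\tau$.

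Let $\delta\in(0,1]$, $W\in\C^6$ and $X\in\R^6$, and put $\varrho_\nu=\re\bar\tau q_\nu(W)$. We call $(W,X,\tau)$ \textit{$\delta$-admissible} if
\[
\re\tau\ge\delta,\qquad |W-X|\le1/\delta,\qquad \varrho_\nu>0,\quad \varrho_\nu\ge\delta q_\nu(X)\ \text{ for all }\nu .
\]
The point $X$ need not belong to $\CD_0$.

\begin{lem}\label{lem:maj}
Let $(W,X,\tau)$ be $\delta$-admissible. If $|W'-W|\le1$ and
\begin{equation}\label{eq:near}
c_\nu|q_\nu(W')-q_\nu(W)|\le1+c_\nu\varrho_\nu/2\quad\text{for all }\nu,
\end{equation}
then $|e^{-\bar\tau Q(W')}|\le Ce^{-\delta Q(X)/2}$.
\end{lem}

\begin{proof}
By \eqref{eq:near}, $\re\bar\tau c_\nu q_\nu(W')\ge\delta c_\nu q_\nu(X)/2-1$. By property (a) and the Cauchy--Schwarz inequality,
\[
|Q^*(W')-Q^*(X)|\le C\,Q^*(X)^{1/2}+C\le\delta Q^*(X)/2+C .
\]
Hence $\re\bar\tau Q^*(W')\ge\delta Q^*(X)/2-C$. Add these bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
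If $W\in\Omega_\tau$ and $X$ is any real point, then $(W,X,\tau)$ is $\delta$-admissible for small $\delta$. Condition \eqref{eq:near} holds in a neighbourhood of $W$ that does not depend on the $c_\nu$. By Lemma \ref{lem:maj} and \eqref{eq:tail}, the integral in \eqref{eq:rep} defines a holomorphic function $\g^\tau$ on $\Omega_\tau$. Since $\g$ is continuous (see Sect.~\ref{s:dyson}), $\g^\tau=\g$ on $\CD_0$.

A segment joining $W$ to $\CD_0$ in $\Omega_\tau$ also lies in $\Omega_{\tau'}$ for $\tau'$ close to $\tau$. For such $\tau'$ we get $\g^{\tau'}(W)=\g^\tau(W)$. The set of $\tau$ with $W\in\Omega_\tau$ is an arc, so $\g^\tau(W)$ does not depend on $\tau$.
\end{proof}

From now on $\g$ also denotes this extension.

\section{Expansion of the eigenfunctions}\label{s:dyson}

\subsection{A majorant}
The function $\psi$ is continuous, and $|\psi(\bx)|\le C\int_{|\bx'-\bx|<1}|\psi(\bx')|\,d\bx'$, see \cite[Theorems C.1.1, C.1.2]{Si}. Define $w>0$ by
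\[
w(\bx)^2=\int e^{-2|\bx-\bx'|}|\psi(\bx')|^2d\bx'.
\]
Then
\begin{equation}\label{eq:w}
|\psi|\le Cw,\qquad w(\bx')\le e^{|\bx-\bx'|}w(\bx),\qquad \|w(x,\cdot)\|\le C\omega(x).
\end{equation}
By dominated convergence, $u(x)=\psi(x,\cdot)$ is a bounded continuous $\CK$-valued function, and so $\g(x,y)=\langle u(x),u(y)\rangle$ is continuous. The second bound in \eqref{eq:w} gives $\sup_{x_j}w^2\le C\int w^2dx_j$ when the other variables are fixed. Therefore
\begin{equation}\label{eq:w2}
\int|g(x_j)|^2w(\bx)^2dx_j\le C\|g\|^2_{\mathsf L^2(\R^3)}\int w(\bx)^2dx_j .
\end{equation}

\subsection{The Dyson series}
Write $V(\bx)=\sum_ev_e|\bx_e|^{-1}$. Here $e$ runs over the pairs of electrons, for which $\bx_e=x_j-x_k$, and the electron--nucleus pairs, for which $\bx_e=x_j-R_l$.

A \textit{history} $\sigma$ consists of an integer $n\ge0$, pairs $e_1,\dots,e_n$, times $0=t_0<t_1<\dots<t_n<t_{n+1}=1$, and numbers $s_1,\dots,s_n>0$. Integration over histories means summation over $n$ and the $e_i$, and integration with respect to
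\[
d\sigma=\prod_{i=0}^n\big(4\pi(t_{i+1}-t_i)\big)^{-3N/2}\ \prod_{i=1}^n\frac{|v_{e_i}|\,ds_i\,dt_i}{\sqrt{\pi s_i}} .
\]
For $\bx^0=\bx$ and $\bx^1,\dots,\bx^{n+1}\in\R^{3N}$ put
\[
\CE_\sigma=\sum_{i=0}^n\frac{|\bx^{i+1}-\bx^i|^2}{4(t_{i+1}-t_i)}+\sum_{i=1}^ns_i|\bx^i_{e_i}|^2 .
\]
For $\beta\in(0,1]$ and a set $\mathcal S$ of histories, let
\[
F_{\mathcal S}(\bx)=\int_{\mathcal S}d\sigma\int e^{-\beta\CE_\sigma}|\psi(\bx^{n+1})|\,d\bx^1\cdots d\bx^{n+1}.
\]
The next quantity records whether the first electron meets another electron at a short time and distance:
\[
\varkappa(\sigma)=\max\Big(\{1\}\cup\big\{\min(s_i,1/t_i):\ e_i=\{1,j\}\text{ is a pair of electrons}\big\}\Big).
\]

\begin{lem}\label{lem:F}
For all $x\in\R^3$ and $L>0$,
\[
\|F_{\mathcal S}(x,\cdot)\|\le C\omega(x)\times
\begin{cases}
1,&\mathcal S=\{\text{all histories}\},\\
L^{-1/2},&\mathcal S=\{1/t_1>L\},\\
L^{-5/4},&\mathcal S=\{2(n+1)\varkappa>L\}.
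\end{cases}
\]
\end{lem}

\begin{proof}
Let $0<t\le1$. The factor $e^{|\bx-\bx'|}$ in \eqref{eq:w} is absorbed by half of the Gaussian below, and the convolution of $|z|^{-1}$ with a normalized Gaussian of width $\sqrt t$ is $O(t^{-1/2})$. Hence
\[
\int t^{-3N/2}e^{-\beta|\bx-\bx'|^2/4t}\,|\bx'_e|^{-1}w(\bx')\,d\bx'\le Ct^{-1/2}w(\bx).
\]
Without the factor $|\bx_e'|^{-1}$ the integral is at most $Cw(\bx)$.

Fix $n$ and the times. The integration in $s_i$ produces $\beta^{-1/2}|\bx^i_{e_i}|^{-1}$. Integrating in $\bx^{n+1},\dots,\bx^1$, in this order, and summing over the $e_i$, we get at most
\[
C^{n+1}w(\bx)\prod_{i=0}^{n-1}(t_{i+1}-t_i)^{-1/2}.
\]
The integral of this product over the times is $\pi^{n/2}/\Gamma(1+n/2)$. For $n\ge1$, its integral over the part $t_1<\epsilon$ is at most $2\epsilon^{1/2}\pi^{(n-1)/2}/\Gamma((n+1)/2)$. Put $a_n=C^{n+1}/\Gamma((n+1)/2)$ with a large $C$. Then the histories of length $n$ contribute at most $a_nw$, and those with $t_1<\epsilon$ at most $a_n\epsilon^{1/2}w$. This proves the first two bounds.

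For the third, put $\epsilon=2(n+1)/L$. If $\epsilon\ge1$, the histories of length $n$ contribute at most $a_n\epsilon^{5/4}w$. If $\epsilon<1$ and $\varkappa>1/\epsilon$, then for some $i$ we have $e_i=\{1,j\}$, $t_i<\epsilon$ and $s_i>1/\epsilon$. Apply the Cauchy--Schwarz inequality along the chain $x_1^0,\dots,x_1^i,x_j^i,\dots,x_j^0$:
\[
|x_1-x_j|^2\le(8t_i+1/s_i)\,\CE_\sigma\le9\epsilon\,\CE_\sigma .
\]
Thus $e^{-\beta\CE_\sigma}\le e^{-\beta\CE_\sigma/2}\sum_{j\ge2}e^{-\beta|x_1-x_j|^2/18\epsilon}$. Moreover $t_1<\epsilon$. By the previous step with $\beta/2$ in place of $\beta$, the contribution is at most
\[
a_n\epsilon^{1/2}w(\bx)\sum_{j\ge2}e^{-\beta|x_1-x_j|^2/18\epsilon}.
\]
By \eqref{eq:w2} and \eqref{eq:w}, its norm in $\CK$ is at most $Ca_n\epsilon^{5/4}\omega(x)$. The series $\sum a_n(n+1)^{5/4}$ converges, and the claim follows.
\end{proof}

\begin{lem}\label{lem:dyson}
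For each $\tau$ there is a function $\chi_\tau$ of the history such that $|\chi_\tau|\le e^{|E|}$ and, for a.e. $\bx$,
\begin{equation}\label{eq:dyson}
\psi(\bx)=\int d\sigma\,\chi_\tau(\sigma)\int e^{-\bar\tau\CE_\sigma}\psi(\bx^{n+1})\,d\bx^1\cdots d\bx^{n+1}.
\end{equation}
The same formula holds for $\bar\psi$.
\end{lem}

\begin{proof}
Let $P_t=e^{\tau t\Delta}$. By Hardy's inequality, $VP_t$ has norm $O(t^{-1/2})$ on $\mathsf L^2$ for $t\le1$. Iteration of Duhamel's formula therefore gives the $\mathsf L^2$-convergent series
\[
\psi=e^{\tau E}e^{-\tau H}\psi=e^{\tau E}\sum_{n\ge0}(-\tau)^n\int P_{t_1-t_0}VP_{t_2-t_1}\cdots VP_{t_{n+1}-t_n}\psi\ dt_1\cdots dt_n .
\]
Insert the kernel $(4\pi\tau t)^{-3N/2}e^{-\bar\tau|\bx-\bx'|^2/4t}$ of $P_t$, and the formula
\[
|z|^{-1}=\tau^{-1/2}\int_0^\infty e^{-\bar\tau s|z|^2}(\pi s)^{-1/2}ds .
\]
This gives \eqref{eq:dyson}, where $\chi_\tau$ is the product of $e^{\tau E}$, a sign and a power of $\tau$. The integral converges absolutely by Lemma \ref{lem:F} with $\beta=\re\tau$. Since $V$ is real, $\bar\psi$ is also an eigenfunction.
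\end{proof}

\section{Networks and associated conductances}\label{s:net}

\subsection{Elimination of interior nodes}
A \textit{network} is a finite set of nodes with symmetric weights $k_{pp'}\ge0$. It is divided into a boundary $B$ and an interior $I$, and every interior node is joined to $B$ by a chain of edges of positive weight. For functions on the nodes, with values in $\R$ or $\R^3$, put
\[
\CE(f,g)=\sum_{\{p,p'\}}k_{pp'}(f_p-f_{p'})\cdot(g_p-g_{p'}),\qquad\CE(f)=\CE(f,f).
\]
A function is \textit{harmonic} if it minimizes $\CE$ for its boundary values. At an interior node it is a weighted mean of its values at the neighbours. So if its boundary values lie in $[0,1]$, then all its values do.

\begin{lem}\label{lem:kron}
There are numbers $c_{pp'}\ge0$, $p,p'\in B$, and $D>0$ such that the form
\[
\CE_B(f,g)=\sum_{\{p,p'\}\subset B}c_{pp'}(f_p-f_{p'})\cdot(g_p-g_{p'})
\]
has two properties. First, $\CE(h,g)=\CE_B(h,g)$ for harmonic $h$ and arbitrary $g$. Second, for $\R^3$-valued $f$ and $\re\zeta>0$,
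\begin{equation}\label{eq:gauss}
\int e^{-\zeta\CE(f)}\prod_{p\in I}df_p=\zeta^{-3|I|/2}D\,e^{-\zeta\CE_B(f)} .
\end{equation}
\end{lem}

\begin{proof}
For an interior node $o$ put $k_o=\sum_pk_{op}$ and $\tilde f=k_o^{-1}\sum_pk_{op}f_p$. Then
\[
\sum_pk_{op}|f_o-f_p|^2=k_o|f_o-\tilde f|^2+\sum_{\{p,p'\}}\frac{k_{op}k_{op'}}{k_o}|f_p-f_{p'}|^2 .
\]
Thus minimizing or integrating in $f_o$ gives a network without the node $o$. Removing the interior nodes one at a time, we obtain \eqref{eq:gauss}, and $\CE(h)=\CE_B(h)$ for harmonic $h$. The first property follows by polarization, because $\CE(h,g)=0$ when $g$ vanishes on $B$.
\end{proof}

\subsection{The network of two histories}
Take histories $\sigma,\sigma'$ of lengths $n,n'$, with variables $\bx^i$ and $\by^i$. Set $\bx^0=(x,\hat\bx)$ and $\by^0=(y,\hat\bx)$. Then $\CE_\sigma+\CE_{\sigma'}$ is the energy of a network whose nodes are the nuclei and the variables $x_j^i$, $y_j^i$, with $x_j^0=y_j^0$ for $j\ge2$. As its boundary we take $x$, $y$, the nuclei, and the $2N$ \textit{end nodes} $x_j^{n+1}$, $y_j^{n'+1}$. The chains $x_j^0,\dots,x_j^{n+1}$ and $y_j^0,\dots,y_j^{n'+1}$ are called \textit{lines}.

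Let $c_{pp'}$ be as in Lemma \ref{lem:kron}. Denote by $c_0$, $c_l$ and $c_{N_0+l}$ the coefficients of the pairs $\{x,y\}$, $\{x,R_l\}$ and $\{y,R_l\}$.

\begin{lem}\label{lem:cond}
\textup{(1)} The sum of the $c_{pp'}$ over $p\in\{x,y\}$ and end nodes $p'$ is at most $N/2$.

\textup{(2)} $c_l\le1/(4t_1)$ for $1\le l\le N_0$.

\textup{(3)} $c_0\le2(n+1)\varkappa(\sigma)$.

Bounds \textup{(2)} and \textup{(3)} also hold with the roles of $(x,\sigma)$ and $(y,\sigma')$ exchanged.
\end{lem}

\begin{proof}
(1) Let $h$ be harmonic, equal to $1$ at the end nodes and to $0$ on the rest of the boundary. Let $g=1-t$ at every electron node with time $t$, and $g=0$ at the nuclei. The sum in question is $-\CE_B(h,g)=-\CE(h,g)$. In $\CE(h,g)$, the edges between different electrons contribute zero, and the edges to nuclei contribute non-negative terms. The edges of one line give a telescoping sum, which is at least $-1/4$. There are $2N$ lines.

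(2) Let $g$ be the indicator of the node $x$. This node has a single edge, of weight $1/(4t_1)$. Hence $c_l\le\CE_B(g)\le\CE(g)=1/(4t_1)$.

(3) Put $T=1/\varkappa\le1$. The intervals $[t_i,t_{i+1}]$ with $t_i<T$ cover $[0,T]$, so one of them has length at least $T/(n+1)$. For this $i$ let $g$ be the indicator of $G=\{x_1^0,\dots,x_1^i\}$. Let $h$ be harmonic, equal to $1$ at $y$ and to $0$ on the rest of the boundary. Then
\[
c_0=-\CE_B(h,g)=\sum_{p\in G,\ p'\notin G}k_{pp'}(h_{p'}-h_p).
\]
The edges to nuclei contribute non-positive terms. The edge from $x_1^i$ to $x_1^{i+1}$ contributes at most $(n+1)\varkappa/4$. Every other edge in the sum comes from a pair of electrons $e_m=\{1,j\}$ with $t_m<T$. For such a pair $1/t_m>\varkappa$, so $s_m\le\varkappa$ by the definition of $\varkappa$. There are at most $n$ such edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Let $\mathcal M$ be the set of all $(\sigma,\sigma',\bx^{n+1},\by^{n'+1})$, with the measure
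\[
d\fm=D\,|\psi(\bx^{n+1})|\,|\psi(\by^{n'+1})|\,d\bx^{n+1}d\by^{n'+1}d\sigma\,d\sigma' .
\]
Let $Q$ be the form $\CE_B$, evaluated at the positions of the boundary nodes and regarded as a function of $X=(x,y)$. Its coefficients and $D$ depend continuously on the times and the $s_i$. Property (a) follows from Lemma \ref{lem:cond}(1).

For (b), insert \eqref{eq:dyson} for $\psi$ and for $\bar\psi$, with the same $\tau$, into \eqref{eq:gamma}. Then integrate over the interior nodes by \eqref{eq:gauss} with $\zeta=\bar\tau$. Lemma \ref{lem:F} justifies the use of Fubini's theorem.

For (c), formula \eqref{eq:gauss} with $\zeta=\beta\le1$ gives $De^{-\beta Q}\le\int e^{-\beta\CE}\prod_{p\in I}df_p$. So for any two sets of histories,
\[
\int_{\sigma\in\mathcal S,\ \sigma'\in\mathcal S'}e^{-\beta Q(X)}d\fm
\le\int F_{\mathcal S}(x,\hat\bx)F_{\mathcal S'}(y,\hat\bx)\,d\hat\bx
\le\|F_{\mathcal S}(x,\cdot)\|\,\|F_{\mathcal S'}(y,\cdot)\| .
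\]
Now use Lemmas \ref{lem:cond} and \ref{lem:F}. If $c_\nu>L$ with $\nu\ge1$, then one of the two histories has $1/t_1>L$, which gives the factor $L^{-1/2}$. If $c_0>L$, then both histories belong to the third set in Lemma \ref{lem:F}, which gives $L^{-5/4}\cdot L^{-5/4}$.
\end{proof}

\section{Estimating the density matrix}\label{s:est}

\subsection{Derivatives}
For a $\delta$-admissible triple $(W,X,\tau)$ put $M_\nu=\min\{c_\nu,1/\varrho_\nu\}^{1/2}$. By \eqref{eq:tail}, for $k\ge1$,
\begin{equation}\label{eq:mom}
\int M_\nu^k\,e^{-\delta Q(X)/2}d\fm\le C\omega_X\int_0^{\varrho_\nu^{-1/2}}kt^{k-1}\min\{1,t^{-m_\nu}\}\,dt .
\end{equation}
The right-hand side is at most $Ck\,\omega_X\varrho_\nu^{(m_\nu-k)/2}$ if $k>m_\nu$, and at most $C\omega_X$ if $k<m_\nu$.

\begin{lem}\label{lem:der}
Let $(W,X,\tau)$ be $\delta$-admissible, and let $k=|\alpha|$. Then
\begin{equation}\label{eq:point}
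|\p^\alpha e^{-\bar\tau Q(W)}|\le C^{k+1}\alpha!\,e^{-\delta Q(X)/2}\Big(1+\sum_\nu\big(|\lambda_\nu(W)|\varrho_\nu^{-1/2}M_\nu\big)^k\Big).
\end{equation}
If $k\ge6$, then
\begin{equation}\label{eq:master}
|\p^\alpha\g(W)|\le C^{k+1}\alpha!\,\omega_X\Big(1+\sum_\nu|\lambda_\nu(W)|^k\varrho_\nu^{\,m_\nu/2-k}\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $J=1+10\max_\nu|\lambda_\nu(W)|\varrho_\nu^{-1/2}M_\nu$, and let $|W'-W|\le1/J$. Since $|\dot\lambda_\nu\Xi|\le\sqrt2|\Xi|$ and $\varrho_\nu\le|\lambda_\nu(W)|^2$, for $c_\nu>0$ we have
\[
|q_\nu(W')-q_\nu(W)|\le\frac{3|\lambda_\nu(W)|}J+\frac2{J^2}\le\frac{3\varrho_\nu^{1/2}}{10M_\nu}+\frac1{50M_\nu^2}.
\]
After multiplication by $c_\nu$ this is at most $1$ if $c_\nu\varrho_\nu\le1$, and at most $c_\nu\varrho_\nu/2$ otherwise. So \eqref{eq:near} holds. Lemma \ref{lem:maj} and Cauchy's inequalities in the ball of radius $1/J$ give \eqref{eq:point}. Integrating it with the help of \eqref{eq:mom}, we get \eqref{eq:master}.
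\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Take $W=X$ and $\tau=\delta=1$, so that $\varrho_\nu=|\lambda_\nu(X)|^2$. If $k=|\alpha|\notin\{1,5\}$, then \eqref{eq:main} follows from \eqref{eq:point} and \eqref{eq:mom}.

In the two remaining cases we use the fact that odd derivatives of a Gaussian vanish at its centre. Direct differentiation gives, for $j\le5$,
\begin{equation}\label{eq:odd}
|\nabla^je^{-c_\nu q_\nu}|\le Ce^{-c_\nu q_\nu/2}\times
\begin{cases}M_\nu^j&\text{for all }j,\\ |\lambda_\nu|M_\nu^{j+1}&\text{for odd }j.\end{cases}
\end{equation}
By property (a) we also have $|\nabla^je^{-Q^*}|\le Ce^{-Q^*/2}$.

For $k=1$ it follows that $|\nabla e^{-Q}|\le C(1+\sum_\nu|\lambda_\nu|M_\nu^2)e^{-Q/2}$. Use \eqref{eq:mom} together with $\min\{1,t^{-m_\nu}\}\le t^{-1}$. It shows that the integral of $M_\nu^2e^{-Q/2}$ is at most $C\omega_X/|\lambda_\nu|$, as needed.

For $k=5$ put $M=1+\max_{\nu\ge1}M_\nu\le2/d$. By Leibniz's formula and \eqref{eq:odd},
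\begin{align*}
e^{Q/2}|\nabla^5e^{-Q}|&\le C|\lambda_0|M_0^6+C\sum_{j=0}^4M_0^jM^{5-j}\\
&\le C\big(|\lambda_0|M_0^6+d^{-1}M_0^4+M^5\big).
\end{align*}
By \eqref{eq:mom} the three terms contribute at most $C\omega_X$, $Cd^{-1}\omega_X$ and $Cd^{-4}\omega_X$.
\end{proof}

\subsection{Taylor coefficients}
Fix $X\in\CD_0$ and a real $\Xi\ne0$, and put $f(t)=\g(X+t\Xi)$. With suitable $\phi_\nu\in[0,\pi]$,
\begin{equation}\label{eq:qt}
q_\nu(X+t\Xi)=q_\nu(X)\big(1-2r_\nu t\cos\phi_\nu+r_\nu^2t^2\big).
\end{equation}
For $t=|t|e^{i\phi}$ this gives
\begin{equation}\label{eq:im}
\im\big(e^{-i\phi}q_\nu(X+t\Xi)\big)=-q_\nu(X)\,(1-r_\nu^2|t|^2)\sin\phi .
\end{equation}
So if $0<\phi<\pi$ and $r_\nu|t|<1$, then the argument of $q_\nu(X+t\Xi)$ lies in $(\phi-\pi,\phi)$. The same is true of the number $1$. The lower half-plane is symmetric, and $q_\nu(X+t\Xi)>0$ for real $t$ with $r_\nu|t|<1$. Hence $X+t\Xi\in\Omega$ whenever $|t|<1/r$.

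\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
We have just seen that $f$ is holomorphic for $|t|<1/r$, and this gives the convergence. Now let
\[
|t|=T:=(1-\varepsilon)/\max\{r,|\Xi|\},\qquad W=X+t\Xi .
\]
If $\pm\sin\phi\ge\varepsilon/2$, take $\tau=\mp ie^{i\phi}$. Then $\re\tau\ge\varepsilon/2$, and $\varrho_\nu\ge\varepsilon^2q_\nu(X)/2$ by \eqref{eq:im}. If $|\sin\phi|<\varepsilon/2$, take $\tau=1$. Then by \eqref{eq:qt},
\[
\varrho_\nu\ge q_\nu(X)\big((1-r_\nu T)^2-2\sin^2\phi\big)\ge\varepsilon^2q_\nu(X)/2 .
\]
In both cases $(W,X,\tau)$ is $\varepsilon^2/2$-admissible, and $|\lambda_\nu(W)|\le2|\lambda_\nu(X)|$. By \eqref{eq:master},
\[
|f^{(6)}(t)|\le C\omega_X|\Xi|^6(d^{-5}+d_0^{-1}).
\]
Cauchy's inequality for $f^{(6)}$ on the circle $|t|=T$ gives \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Here the constants may depend on $X$, $\Xi$ and $\psi$. By homogeneity assume $r=r_\nu=1$. By hypothesis $0<\phi_\nu<\pi$, and the zeros of \eqref{eq:qt} are $t_0=e^{i\phi_\nu}$ and $\bar t_0$.

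Let $t$ be any other point of the unit circle. If $t=\pm1$, all the $q_\mu(X+t\Xi)$ are positive. Otherwise, by \eqref{eq:im}, the numbers $1$ and $q_\mu$, $\mu\ne\nu$, lie in an open half-plane, and $q_\nu$ is a non-zero point of its boundary line. In both cases $X+t\Xi\in\Omega$. Thus $f^{(6)}$ is bounded in the unit disc away from $t_0$ and $\bar t_0$.

Put $\tau_\pm=e^{i(\phi_\nu-\pi/2\pm\eta)}$ with a small $\eta>0$, and let $|t|<1$ be close to $t_0$. For both signs we have $\re\bar\tau_\pm q_\mu(X+t\Xi)\ge c$ when $\mu\ne\nu$. The argument of $q_\nu(X+t\Xi)$ lies in $(\phi_\nu-\pi-\eta/2,\phi_\nu+\eta/2)$. So for one of the signs,
\[
\re\bar\tau_\pm q_\nu(X+t\Xi)\ge c|q_\nu(X+t\Xi)|\ge c|t-t_0| .
\]
Fix a real point $X'$ with $\lambda_\nu(X')=0$. With this sign, $(X+t\Xi,X',\tau_\pm)$ is $\delta$-admissible for some $\delta$ independent of $t$. By \eqref{eq:master}, $|f^{(6)}(t)|\le C|t-t_0|^{m_\nu/2-6}$. A similar bound holds near $\bar t_0$. Cauchy's formula on the circle $|t|=1-1/k$ now gives, for $k\ge6$,
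\[
k^6|\g_k(\Xi)|\le C\int_{|t|=1-1/k}|f^{(6)}(t)|\,|dt|\le Ck^{5-m_\nu/2}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:B}(iii)}\label{s:sharp}

\subsection{Real singularities}
We need one singular point on each plane $\lambda_\nu=0$. We use the following result, see \cite[Theorem 1.4 and Remark 1.6]{FHOS09}. Near a point of $\R^{3N}$ where exactly one of the vectors $\bx_e$ vanishes,
\begin{equation}\label{eq:KS}
\psi=\psi_1+|\bx_e|\,\psi_2\qquad\text{with real analytic }\psi_1,\psi_2 .
\end{equation}
We also use two simple facts. The function $\psi$ is analytic on the connected set where all $\bx_e\ne0$, so it does not vanish on any open set. And if $P\ne0$ is a homogeneous polynomial on $\R^3$, then neither $|z|P(z)$ nor $P(z)/|z|$ is a polynomial, because its parity does not match its degree. Consequently, if $g$ is analytic near $0$ and $|z|g(z)$ is smooth, then $g=0$.

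\begin{lem}\label{lem:diag}
If $x_0$ is not a nucleus, then $\g$ is not smooth near $(x_0,x_0)$.
\end{lem}

\begin{proof}
Suppose that it is. For a mollification $u_\epsilon$ of $u$, the quantity $\|\p^\alpha u_\epsilon(x)\|^2$ is an average of $\p_x^\alpha\p_y^\alpha\g$, so it is bounded near $x_0$ uniformly in $\epsilon$. Hence $\p_{x_1}^\alpha\psi\in\mathsf L^2(U\times\R^{3N-3})$ for all $\alpha$, with a fixed ball $U\ni x_0$. So $\psi(\cdot,\hat\bx)$ is smooth in $U$ for a.e. $\hat\bx$.

Apply \eqref{eq:KS} at a point where $x_1=x_2=x_0$ is the only collision. It follows that $\psi_2=0$, so $\psi$ is analytic near this point. By the equation, $|x_1-x_2|^{-1}\psi$ is analytic there too. This forces $\psi=0$ on an open set, a contradiction.
\end{proof}

\begin{lem}\label{lem:nuc}
For each $l$ there is a point $y$, different from the nuclei, such that $\g$ is not smooth near $(R_l,y)$.
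\end{lem}

\begin{proof}
Assume $R_l=0$. Put $\Lambda=(1-\Delta_{\hat\bx})^{1/2}$, and regard $f=(1+E-V)\psi$ as an element of $\mathsf L^2(\R^3;\CK)$. Then $(-\Delta_x+\Lambda^2)u=f$, so
\[
u=G*f,\qquad G(x)=\frac{e^{-|x|\Lambda}}{4\pi|x|}.
\]
For $j=0,1$, the operator $\Lambda^j\p^\alpha G(x)$ has norm at most $C_\alpha|x|^{-1-j-|\alpha|}e^{-|x|/2}$. For a.e. small $x$, Hardy's inequality in the variables $\hat\bx$ gives
\begin{equation}\label{eq:f}
\big\|f(x)-Z_l|x|^{-1}u(x)\big\|\le C\|\Lambda u(x)\| .
\end{equation}

\underline{Step 1. The leading term of $u$.} Suppose that for some integer $\ell\ge0$,
\begin{equation}\label{eq:ind}
\|u(x)\|=O(|x|^{\ell-1/2}),\qquad\|f(x)\|=O(|x|^{\ell-3/2}),\qquad x\to0 .
\end{equation}
This holds for $\ell=0$, since \eqref{eq:w} and \eqref{eq:w2} give $\|f(x)\|\le C|x|^{-1}$. By Lemma \ref{lem:taylor}, $u$ is a polynomial $\sum_{|\alpha|\le\ell}b_\alpha x^\alpha$ up to an error $O(|x|^{\ell+1/2})$. By \eqref{eq:ind}, $b_\alpha=0$ for $|\alpha|<\ell$. The same lemma, applied to the kernel $\Lambda G$, expands $\Lambda u$ with the coefficients $\Lambda b_\alpha$, $|\alpha|<\ell$. Therefore
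\begin{equation}\label{eq:P}
u(x)=P(x)+O(|x|^{\ell+1/2}),\qquad\|\Lambda u(x)\|=O(|x|^{\ell-1/2}),
\end{equation}
where $P$ is a $\CK$-valued homogeneous polynomial of degree $\ell$.

If $P=0$, then by \eqref{eq:f} the bounds \eqref{eq:ind} hold with $\ell+1$. They cannot hold for all $\ell$. Indeed, near a point where $x_1=0$ is the only collision, \eqref{eq:KS} shows that $\psi$ is analytic in the polar radius of $x_1$. Vanishing to infinite order would then make $\psi$ zero on an open set. So \eqref{eq:P} holds with some $\ell$ and $P\neq0$.

\underline{Step 2. The cusp.} Suppose that the lemma is false. Take a real function $g\in\mathsf C_0^\infty(\R^3)$ supported away from the nuclei. Put $\eta=\int g(y)u(y)\,dy$, so that $\eta\in D(\Lambda^2)$. The function $F(x)=\langle u(x),\eta\rangle=\int\g(x,y)g(y)\,dy$ is smooth near $0$. By \eqref{eq:f} and \eqref{eq:P},
\[
\Delta F=\langle u,\Lambda^2\eta\rangle-\langle f,\eta\rangle=-Z_l|x|^{-1}\langle P(x),\eta\rangle+O(|x|^{\ell-1/2}).
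\]
Since $\Delta F$ is smooth, $|x|^{-1}\langle P(x),\eta\rangle$ must be a polynomial. Hence $\langle P(x),\eta\rangle=0$. As $g$ is arbitrary, $\langle P(x),u(y)\rangle=0$ for all $x$ and $y$. Taking $y=sx$ with $s\to0$, and using \eqref{eq:P}, we get $P=0$. This is a contradiction.
\end{proof}

\subsection{Complex singularities}
We use two standard facts of pluripotential theory, see \cite{BT,Kl}. Let $v_k$ be plurisubharmonic functions, locally uniformly bounded from above, and let $v^*$ be the upper semicontinuous regularization of $v=\limsup v_k$.

First, $v^*$ is plurisubharmonic or identically $-\infty$. If $v^*<c$ on a compact set, then $v_k<c$ there for large $k$ (Hartogs' lemma).

Second, $v=v^*$ outside a pluripolar set, and a pluripolar subset of $\C^6$ meets $\R^6$ in a set of Lebesgue measure zero.

Define
\begin{gather*}
U_{\nu,\tau}=\{W:\ \re\bar\tau q_\mu(W)>0\ \text{for all }\mu\ne\nu\},\\
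S_\nu=\Big\{W\in\bigcup_\tau U_{\nu,\tau}:\ q_\nu(W)=0,\ \lambda_\nu(W)\ne0\Big\}.
\end{gather*}
The points of $U_{\nu,\tau}$ with $q_\nu>0$ belong to $\Omega$. We call a point of $S_\nu$ \textit{regular} if some function holomorphic near it coincides with $\g$ where $q_\nu>0$.

Near a point of $S_\nu\cap U_{\nu,\tau}$ choose holomorphic coordinates $(z,\zeta)\in\C\times\C^5$ with $z=q_\nu$, ranging over a polydisc $\{|z|<3\epsilon\}\times\mathcal B$ in $U_{\nu,\tau}$. The convex set
\begin{equation}\label{eq:Pi}
\Pi=\{|z|<3\epsilon,\ \re\bar\tau z>0\}\times\mathcal B
\end{equation}
lies in $\Omega$ and contains the real hypersurface $z>0$. Hence $(0,\zeta)$ is regular if and only if $\g|_\Pi$ extends holomorphically to a neighbourhood of this point.

\begin{prop}\label{prop:sing}
No point of $S_\nu$ is regular.
\end{prop}

\begin{proof}
\underline{Step 1. The regular points form an open and closed subset of $S_\nu$.} In the above coordinates write $\g=\sum_ka_k(\zeta)(z-\epsilon\tau)^k$, and let $v_k=k^{-1}\log|a_k|$. Apart from $z=0$, the closed disc $|z-\epsilon\tau|\le\epsilon$ lies in the half-disc in \eqref{eq:Pi}. By Cauchy's inequalities and Hartogs' lemma, $v^*\le-\log\epsilon$, with strict inequality at $\zeta$ exactly when $(0,\zeta)$ is regular. By the maximum principle, the inequality is strict either everywhere in $\mathcal B$ or nowhere.

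\underline{Step 2. A path to the real collisions.} Since $\g(y,x)$ is the density matrix of $\bar\psi$, we may assume $\nu\le N_0$. Use $\xi=\lambda_\nu$ and $y$ as coordinates. Suppose that $(\xi_0,y_0)\in S_\nu\cap U_{\nu,\tau}$ is regular.

Because $\xi_0^2=0$, each $q_\mu(s\xi_0,y_0)$ is an affine function of $s$. For $\mu\neq\nu$, its value at $s=0$ is a positive constant or one of the numbers $(y_0-R_l)^2$. These numbers occur among the $q_\mu(\xi_0,y_0)$, $\mu\ne\nu$. Thus $(s\xi_0,y_0)\in U_{\nu,\tau}$ for $0\le s\le1$.

Let $y_1\in\R^3$ be any point different from the nuclei. By \eqref{eq:segment}, it is joined to $y_0$ by a path on which $\re\bar\tau(y-R_l)^2>0$ for all $l$. For small $s>0$, the points $(s\xi_0,y)$ with $y$ on this path belong to $S_\nu$. Finally, for small $R>0$ the set $\{(\xi,y_1):\xi^2=0,\ 0<|\xi|\le R\}$ is a connected subset of $S_\nu$. By Step 1 all its points are regular.

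\underline{Step 3. Smoothness at the real collision.} By Step 2 and compactness, there is an $\epsilon>0$ such that every derivative of $\g$ is bounded on the set
\[
|\xi|=R,\qquad 0<\xi^2<\epsilon,\qquad |y-y_1|<\epsilon .
\]
Let $\xi\neq0$ be real and small, and let $y$ be real and close to $y_1$. Choose a real vector $\xi'\perp\xi$ with $|\xi'|=|\xi|$, and put $\xi(\phi)=\xi\cos\phi+\xi'\sin\phi$ for $\phi\in\C/2\pi\mathbb Z$. Then
\[
\xi(\phi)^2=|\xi|^2>0,\qquad |\xi(\phi)|^2=|\xi|^2\cosh(2\im\phi).
\]
So the points $(\xi(\phi),y)$ with $|\xi(\phi)|\le R$ form an analytic annulus in $\Omega$, whose boundary lies in the set above. By the maximum principle, every derivative of $\g$ is bounded at the real points near $(0,y_1)$ with $\xi\ne0$. The plane $\xi=0$ has codimension three, so $\g$ is smooth near $(0,y_1)$. As $y_1$ was arbitrary, this contradicts Lemma \ref{lem:diag} if $\nu=0$, and Lemma \ref{lem:nuc} otherwise.
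\end{proof}

\subsection{End of the proof}
Fix $X\in\CD_0$. For $\Xi\in\C^6$ put $h(\Xi)=\limsup_k|\g_k(\Xi)|^{1/k}$, and let $h^*$ be its upper semicontinuous regularization. By part (i), $h\le r$ on $\R^6$. By the second fact quoted above, $h=h^*$ almost everywhere on $\R^6$. It remains to show that $h^*(\Xi)\ge r$ for almost every real $\Xi$.

The linear forms $r_\mu\cos\phi_\mu=-\lambda_\mu(X)\cdot\dot\lambda_\mu\Xi/q_\mu(X)$ in \eqref{eq:qt} are pairwise distinct. So for almost every $\Xi$ their values are distinct, and moreover $r_\mu>0$ and $0<\phi_\mu<\pi$ for all $\mu$. Fix such a $\Xi$, normalized by $r=1$. Among the indices with $r_\nu=1$, choose the one with the smallest angle $\phi=\phi_\nu$. Put $W=X+e^{i\phi}\Xi$. Then $q_\nu(W)=0$, while $\im\lambda_\nu(W)\ne0$.

If $r_\mu<1$, then $\arg q_\mu(W)\in(\phi-\pi,\phi)$ by \eqref{eq:im}. If $r_\mu=1$ and $\mu\ne\nu$, then
\[
q_\mu(W)=2q_\mu(X)e^{i\phi}(\cos\phi-\cos\phi_\mu)
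\]
has argument $\phi$. Hence $W\in S_\nu\cap U_{\nu,\tau}$ for $\tau=e^{i(\phi-\pi/2+\eta)}$ with a small $\eta>0$.

Suppose that $h^*(\Xi)<1$. Since $h^*(t\Xi)=|t|h^*(\Xi)$, Hartogs' lemma shows that the Taylor series converges uniformly in a neighbourhood of the segment $[X,W]$. Its sum coincides with $\g$ near $[X,W)\subset\Omega$. By \eqref{eq:qt}, $\arg q_\nu\to\phi-\pi/2$ as we approach $W$ along this segment. So the segment enters the set $\Pi$ of \eqref{eq:Pi}, and the sum coincides with $\g$ on $\Pi$, provided the polydisc is small. Thus $W$ is regular, contrary to Proposition \ref{prop:sing}. This completes the proof of Theorem \ref{thm:B}. \qed

\section{Appendix: a Taylor formula for convolutions}

\begin{lem}\label{lem:taylor}
Let $G$ be a smooth function on $\R^3\setminus\{0\}$ with values in the bounded operators on $\CK$. Assume that $\p^\alpha G(x)$ has norm at most $C_\alpha|x|^{\mu-3-|\alpha|}e^{-|x|/2}$ for some $\mu>0$. Let $f\in\mathsf L^2(\R^3;\CK)$ satisfy $\|f(x)\|=O(|x|^s)$ near $0$, where $s>-3$ and $\mu+s\notin\mathbb Z$. Then, as $x\to0$,
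\[
(G*f)(x)=\sum_{|\alpha|<\mu+s}\frac{x^\alpha}{\alpha!}\int\p^\alpha G(-x')f(x')\,dx'+O(|x|^{\mu+s}).
\]
\end{lem}

\begin{proof}
In the region $|x'|<2|x|$, estimate the convolution and each term of the sum separately. By scaling, each is $O(|x|^{\mu+s})$, and the integrals converge because $|\alpha|<\mu+s$.

In the region $|x'|>2|x|$, apply Taylor's formula to $G(x-x')$, with a remainder of the least order $n\ge0$ that exceeds $\mu+s$. The error is at most
\[
C|x|^n\Big(1+\int_{|x'|>2|x|}|x'|^{\mu-3-n+s}dx'\Big)=O(|x|^{\mu+s}).\qedhere
\]
\end{proof}

\end{document}
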